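\documentclass[onecolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Jm}{\mathsf{J}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Torque Relaxation and In-Field Ordering in Heisenberg Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slowly relaxing torque signals are a principal piece of experimental evidence for in-field order in Heisenberg spin glasses. Exact inequalities are derived here between the torque and the transverse spin autocorrelation for short range models with random anisotropy, in any dimension and at any non-zero temperature and field. For generic anisotropy, however weak, the autocorrelation gives a lower bound on the linear response torque at all times, so that transverse replica symmetry breaking forces a torque plateau. For strong anisotropy the converse also holds. At any generic anisotropy the torque decays faster than every power of time if and only if the autocorrelation does. The Fert-Hippert rigid spin formula is shown to be an upper bound on the plateau, and for bounded couplings the torque following a turn through a finite angle always tends to zero. These results show what a torque measurement tests without assuming mean field theory or chiral ordering.
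\end{abstract}

\maketitle

\section{Introduction}

Since the work of Edwards and Anderson (EA) \cite{EA} spin glass order has been defined through the long time limit of the single spin autocorrelation. In mean field theory this order exists under an applied field \cite{AT,GT} and is accompanied by Replica Symmetry Breaking (RSB) \cite{Parisi}. In the droplet approach \cite{FH} a field removes the Ising transition. The behavior of real materials under field has therefore long been regarded as a decisive test.

The canonical alloys have Heisenberg spins with a weak random Dzyaloshinsky-Moriya (DM) anisotropy \cite{FL}. Because of this anisotropy a frozen sample exerts a torque when the field is turned \cite{FertHippert}. Petit, Fruchter and Campbell \cite{P99,P02} observed torque signals decaying as $t^{-\alpha}$ in fields of several Tesla, with onset fields which fall as the anisotropy rises. Campbell and Petit \cite{CP} interpreted these signals as showing an in-field transverse ordering transition. Taking them together with the measured critical exponents, they concluded in favor of the chiral scenario of Kawamura \cite{K92,K10}.

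The numerical evidence remains divided. Simulations of the isotropic model have been read both for \cite{Ogawa} and against \cite{Fernandez} a separate chiral transition, and with strong anisotropy they give Ising exponents \cite{Baity}. With anisotropy and field both present, a transition has been reported in one study \cite{IK} and its absence suggested in another \cite{Shirakura}.

The step from torque to ordering is not automatic. The torque is a sum of correlations over all pairs of spins, while the EA parameter involves one spin. In zero field and with symmetric couplings the cross terms in such a sum average out \cite{Fischer}, but a uniform field destroys the symmetry responsible. The cross terms can be as large as the diagonal ones: without anisotropy they cancel the long time torque completely, even if the spins are frozen. The existing theory consists of rigid spin descriptions \cite{FertHippert,Henley} and of the mean field calculations of Sompolinsky, Kotliar and Zippelius \cite{SKZ,KS}. We know of no exact relation between torque and order in finite dimension. The gauge methods which we will adapt are due to Nishimori and Ozeki \cite{Nishimori,Ozeki}; their recent applications under field concern static chaos in gauge glasses \cite{N26}.

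This article will establish such relations for near neighbor models. The main results are the lower bound on the torque, Eq.~(\ref{lower}), and the two converses, Eqs.~(\ref{strong}) and (\ref{converse}). All the bounds are uniform in the sample size, and none assumes a particular picture of the ordered state.

\section{Random anisotropy and the torque protocol}

Unit vectors ${\bf S}_i$ occupy a periodic hypercubic lattice of $N=L^d$ sites, with $L\geq4$ even. The Hamiltonian is
\begin{equation}
\cH=\cH_{ex}+\cH_Z=-\sum_{\langle ij\rangle}{\bf S}_i\cdot\Jm_{ij}{\bf S}_j-H\sum_iS_i^z .
\end{equation}
Here $H>0$, the inverse temperature $\beta$ is finite, and the bonds are oriented along the positive axes. The $\Jm_{ij}$ are independent, identically distributed real $3\times3$ matrices with finite moments. Their antisymmetric part is the DM interaction. Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\,\cdot\,]$. We put $m=[\langle S_i^z\rangle]$ and $\bar J=[\,|\Jm|\,]$, where $|\Jm|$ is the operator norm. Throughout, the sample is taken to be isotropic on average:

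\medskip\noindent
(I) $\Jm$ and $R\Jm R^T$ have the same distribution for every rotation $R$.

\medskip
In Sections IV and V we also require the anisotropy to be generic. Let $R_\phi$ be the rotation through $\phi$ about the field axis.

\medskip\noindent
(II) The distribution is $e^{u(\Jm)}d\nu(\Jm)$. The measure $\nu$ is invariant under $\Jm\to R\Jm R'$ for all rotations $R,R'$, the function $u$ is smooth under rotations with $u(R\Jm R^T)=u(\Jm)$, and
\begin{equation}
b(\Jm)=\max_\phi\,|\partial_\phi^2u(R_\phi\Jm)|
\end{equation}
has finite moments of all orders.

\medskip
Two examples satisfy both conditions for every anisotropy strength $D>0$.

In the {\it Gaussian model}, $\Jm_{ij}=J_{ij}{\bf 1}+D\,\mathsf{G}_{ij}$, where $J_{ij}$ and the nine elements of $\mathsf{G}_{ij}$ are independent standard Gaussians. Then $\nu$ is Lebesgue measure and $u$ is quadratic, with $b\leq C|\Jm|^2/D^2$ for $D\leq1$. The symmetric and antisymmetric parts of $\mathsf G$ could equally be given different non-zero strengths.

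In the {\it rotation model}, $\Jm_{ij}=J_{ij}\Rm_{ij}$. The $J_{ij}$ are bounded and non-zero (for instance $\pm1$), and $\Rm_{ij}$ is an independent rotation with weight $\exp({\rm tr}\,\Rm/D^2)$ relative to Haar measure. For small $D$ this gives a DM term of order $D$ and a symmetric term of order $D^2$, the form found for single bond superexchange \cite{Kaplan,SEA}. Since ${\rm tr}(R_\phi\Rm)=\Rm_{zz}+r\cos(\phi-\phi_0)$ with $0\leq r\leq2$, we have $b\leq2/D^2$.

Purely antisymmetric or purely symmetric Gaussian anisotropy satisfies (I) but not (II).

The spins follow heat bath dynamics, each being redrawn at unit rate from its conditional Gibbs distribution. Let $E_i$ be the corresponding conditional average. For the scalar product $(f,g)=\langle\bar fg\rangle$ the operator $Q_i=1-E_i$ is an orthogonal projection, and observables evolve by $e^{-t\cG}$ with $\cG=\sum_iQ_i$. Let $\delta S_j^x=S_j^x-\langle S_j^x\rangle$. The connected transverse autocorrelation is
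\begin{equation}
A(t)=[C_{ii}(t)],\qquad C_{ij}(t)=(\delta S_i^x,e^{-t\cG}\delta S_j^x).
\end{equation}

In the torque protocol the sample is equilibrated in the field $H(\sin\theta,0,\cos\theta)$, which is turned to the $z$ axis at $t=0$. The torque per spin $\Gamma_\theta(t)$ is $H$ times the mean of $S_i^x$ at time $t$. Put $X_k=\sum_je^{ik\cdot j}\delta S_j^x$ and
\begin{equation}
\Gamma(k,t)=\frac{\beta H^2}{N}\,[\,\|e^{-t\cG/2}X_k\|^2]\geq0 .
\end{equation}
The initial density relative to the final equilibrium is $1+\theta\beta HX_0+O(\theta^2)$. The linear response torque is therefore
\begin{equation}
\Gamma(t)\equiv\partial_\theta\Gamma_\theta(t)|_{\theta=0}=\Gamma(0,t),
\qquad\text{while}\qquad \beta H^2A(t)=\frac1N\sum_k\Gamma(k,t).
\label{parseval}
\end{equation}

Both $A(t)$ and $\Gamma(t)$ decrease with $t$. Long time limits are always taken after $L\to\infty$, along any sequence of sizes for which these functions, $m$, and the constant $K$ defined below converge. We call the limits $\Delta$ and $\Gamma_\infty$. Thus $\Delta$ is the transverse EA parameter minus the mean equilibrium overlap $[\langle S_i^x\rangle^2]$. With a field and generic anisotropy no spin symmetry is left to be broken, and $\Delta>0$ is the dynamical criterion for RSB \cite{Sompolinsky}.

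Static RSB implies $\Delta>0$, as can be seen as follows. Let $q=N^{-1}\sum_iS_i^xS_i'^{x}$ be the overlap of two independent replicas. Its thermal variance is at most the sum of the mean conditional variances given one or the other replica, and so at most $2\|C(0)\|/N$. Now $1-e^{-t\cG}\leq t\cG$ and $Q_i\delta S_j^x=0$ for $i\neq j$, so as matrices $C(0)\leq C(t)+t{\bf 1}$. Since $C(t)$ is positive, $\|C(t)\|\leq{\rm tr}\,C(t)$. Hence
\begin{equation}
[\langle q^2\rangle-\langle q\rangle^2]\leq2A(t)+2t/N .
\label{static}
\end{equation}

\section{Sum rules and the rigid spin formula}

Let $\cR_i$ be the derivative with respect to a rotation of spin $i$ about the $y$ axis, and $\cR=\sum_i\cR_i$. The anisotropy constant is defined as $K=[\langle\cR^2\cH_{ex}\rangle]/N$. For pure DM anisotropy a rigid rotation through $\theta$ costs on average exactly $K(1-\cos\theta)$ per spin. In the Gaussian model $\cR^2\cH_{ex}$ is linear in $D\mathsf G$, and Gaussian integration by parts gives $K\leq C\beta D^2$ with $C$ depending only on $d$.

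By (I), $[\ln Z]$ does not change if the spins are rotated through one angle in $\cH_{ex}$ and through another in $\cH_Z$. Let $T_{ex}$ and $T_Z=\pm HX_0$ be $\cR\cH_{ex}$ and $\cR\cH_Z$ with their thermal means subtracted. The three second derivatives with respect to the two angles give
\begin{equation}
\beta[\|T_Z\|^2]=NmH,\qquad\beta[\|T_{ex}\|^2]=NK,\qquad[(T_Z,T_{ex})]=0 .
\label{sumrules}
\end{equation}
In particular $\Gamma(0)=mH$.

The sum $T_Z+T_{ex}$ relaxes quickly. It equals $\sum_if_i$ with $f_i=\cR_i\cH$. Integration by parts on the sphere gives $E_if_i=0$ and $\beta[\|f_i\|^2]=[\langle\cR_i^2\cH\rangle]\leq H+2d\bar J$. For any $g$,
\[
\Big|\Big(g,e^{-t\cG/2}\sum_if_i\Big)\Big|^2=\Big|\sum_i(Q_ie^{-t\cG/2}g,f_i)\Big|^2
\leq(g,\cG e^{-t\cG}g)\sum_i\|f_i\|^2\leq\frac{\|g\|^2}{et}\sum_i\|f_i\|^2 .
\]
Now write $T_Z=\{(1-w)T_Z-wT_{ex}\}+w\sum_if_i$ with $w=mH/(mH+K)$. By Eq.~(\ref{sumrules}) the term in braces has mean square norm $NmHK/\{\beta(mH+K)\}$. The triangle inequality then gives
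\begin{equation}
\sqrt{\Gamma(t)}\leq\Big(\frac1K+\frac1{mH}\Big)^{-1/2}+\Big(\frac{H+2d\bar J}{et}\Big)^{1/2}.
\label{FHbound}
\end{equation}
Thus $1/\Gamma_\infty\geq1/K+1/mH$. The rigid spin expression of Fert and Hippert \cite{FertHippert} is an upper bound on the plateau at every temperature. For isotropic exchange $K=0$ and the first term is absent, so the torque falls at least as fast as $1/t$ whatever spin or chiral order may be present.

\section{Torque and transverse ordering}

This cancellation cannot be complete once there is generic anisotropy. Suppose that (I) and (II) hold, and let $B_i$ be the sum of $b(\Jm)$ over the $2d$ bonds at site $i$. We will show that, for all $L$, all $t$ and any $\epsilon>0$,
\begin{equation}
\Gamma(t)\geq\frac{\beta H^2}{2\,[(1+B_i)^{1/\epsilon}]^{\epsilon}}\;A(t)^{1+\epsilon},
\qquad\text{and}\qquad
\Gamma(t)\geq\frac{\beta H^2}{2(1+2d\,b_0)}\,A(t)\quad\text{if }b\leq b_0 .
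\label{lower}
\end{equation}

The idea is to rotate each spin separately about the field axis, together with its couplings. This gives a sample with identical thermodynamics and dynamics, but with a different torque. The disorder average runs over all these equivalent samples, and the cross terms cannot cancel in all of them.

Put $\sigma_i=S_i^x+iS_i^y$, $\psi_i=e^{-t\cG/2}(\sigma_i-\langle\sigma_i\rangle)$ and $a_i=\|\psi_i\|^2/2\leq1$. The $x$ and $y$ directions are equivalent on average, so
\begin{equation}
A(t)=[a_i],\qquad\Gamma(t)=\frac{\beta H^2}{2N}\Big[\Big\|\sum_i\psi_i\Big\|^2\Big].
\end{equation}
For any set of angles $\phi_i$ let $\Jm^\phi_{ij}=R_{\phi_i}\Jm_{ij}R_{\phi_j}^T$. The map ${\bf S}_i\to R_{\phi_i}{\bf S}_i$ leaves $\cH_Z$ unchanged. It therefore carries the Gibbs measure and the dynamics of the sample $\Jm$ into those of $\Jm^\phi$, and it multiplies $\sigma_i$ by $e^{i\phi_i}$. Consequently $\|\sum_i\psi_i\|^2$ in the sample $\Jm^\phi$ equals $\|\sum_ie^{i\phi_i}\psi_i\|^2$ in the sample $\Jm$.

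Denote by $\{\cdot\}_\phi$ the average over the angles with weight proportional to
\begin{equation}
\prod_{\langle ij\rangle}e^{u(\Jm_{ij}^\phi)}=\prod_{\langle ij\rangle}\exp u(R_{\phi_i-\phi_j}\Jm_{ij}).
\label{weight}
\end{equation}
For any non-negative function $F$ of the couplings, $[F(\Jm)]=[\{F(\Jm^\phi)\}_\phi]$. Indeed, let $z(\Jm)$ be the average of the weight (\ref{weight}) over uniform angles. Both $z$ and $\{F(\Jm^\phi)\}_\phi$ are unchanged when $\Jm$ is replaced by any $\Jm^{\phi'}$. Changing variables $\Jm\to\Jm^{\phi'}$ in the $\nu$ integral and averaging over $\phi'$ then turns each side into $\int z\,\{F(\Jm^\phi)\}_\phi\prod d\nu$. We obtain the exact representation
\begin{equation}
\Gamma(t)=\frac{\beta H^2}{2N}\Big[\Big\{\Big\|\sum_ie^{i\phi_i}\psi_i\Big\|^2\Big\}_\phi\Big].
\label{gauge}
\end{equation}
The $\psi_i$, which contain all the spin glass physics, do not depend on the angles. The angles form an auxiliary near neighbor XY system.

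We bound the fluctuations of this system from below by conditioning, a device familiar from Refs.~\onlinecite{Ginibre,AW}. Fix the angles on the odd sublattice. Those on the even sublattice are then independent. Each has a density proportional to $e^{U_i(\phi_i)}$, where $|U_i''|\leq B_i$. Let $\mu_i$ be the conditional mean of $e^{i\phi_i}$. A mean square is at least as large as the variance, so the conditional mean of the squared norm in Eq.~(\ref{gauge}) is at least
\[
\sum_{i\ {\rm even}}(1-|\mu_i|^2)\,\|\psi_i\|^2 .
\]
Integration by parts on the circle shows that $(e^{i\phi_i}-\mu_i)U_i'$ has conditional mean $-i\mu_i$. It also shows that $U_i'^2$ has the same conditional mean as $-U_i''$. The Cauchy-Schwarz inequality gives $|\mu_i|^2\leq(1-|\mu_i|^2)B_i$, which is the Cram\'er-Rao bound. Therefore $1-|\mu_i|^2\geq1/(1+B_i)$, and by translation invariance
\begin{equation}
\Gamma(t)\geq\frac{\beta H^2}{2}\Big[\frac{a_i}{1+B_i}\Big].
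\end{equation}
The second form of Eq.~(\ref{lower}) is immediate. The first follows from $a_i\leq1$ and H\"older's inequality,
\[
[a_i]^{1+\epsilon}\leq[a_i/(1+B_i)]\,[a_i(1+B_i)^{1/\epsilon}]^\epsilon .
\]
Only the reversibility of the dynamics and its covariance under local rotations were used, so the same bound holds for Langevin dynamics.

It follows that $\Delta>0$ implies $\Gamma_\infty>0$. By Eq.~(\ref{static}), so does any non-vanishing thermal variance of the transverse overlap. For the three dimensional rotation model the bound is fully explicit:
\begin{equation}
\Gamma(t)\geq\frac{D^2}{2D^2+24}\,\beta H^2A(t).
\end{equation}
For the Gaussian model with $D\leq1$, Eqs.~(\ref{FHbound}) and (\ref{lower}) give
\begin{equation}
c_\epsilon\,\beta D^2H^2\Delta^{1+\epsilon}\leq\Gamma_\infty\leq K\leq C\beta D^2 ,
\label{Dsq}
\end{equation}
where $c_\epsilon>0$ depends only on $\epsilon$ and $d$. The two sides carry the same power of the anisotropy.

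\section{Strong anisotropy}

When the auxiliary XY system is paramagnetic, Eq.~(\ref{gauge}) also gives an upper bound. Let $\omega(\Jm)$ be the difference between the maximum and the minimum over $\phi$ of $u(R_\phi\Jm)$, and put $p=1-e^{-\omega}$. If $(2d-1)[p]<1$, then for every $0<\epsilon<1$
\begin{equation}
\Gamma(t)\leq C_\epsilon\,\beta H^2A(t)^{1-\epsilon},
\label{strong}
\end{equation}
where $C_\epsilon$ depends only on $\epsilon$, $d$ and the coupling distribution. If $p\leq p_0<1/(2d-1)$ on every bond, one can take $\epsilon=0$.

To derive this, let $\Phi_{ij}=\{e^{i(\phi_j-\phi_i)}\}_\phi$. Since $|(\psi_i,\psi_j)|\leq a_i+a_j$, Eq.~(\ref{gauge}) implies $\Gamma(t)\leq\beta H^2[a_i\sum_j|\Phi_{ij}|]$. We estimate $\Phi_{ij}$ by a random cluster expansion \cite{ES}. Normalize each bond factor $W$ in Eq.~(\ref{weight}) so that $e^{-\omega}\leq W\leq1$. Call the bond closed with weight $e^{-\omega}$ and open with weight $W-e^{-\omega}$.

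Given the angles, the bonds are independent and each is open with probability at most $p$. Given the bonds, the angles in each open cluster can be shifted together at no cost, so sites in different clusters make no contribution to $\Phi_{ij}$. Hence $\sum_j|\Phi_{ij}|\leq\chi_i$, where $\chi_i$ is the mean size of the cluster of $i$ in independent percolation with probabilities $p(\Jm)$.

After the disorder average this is uniform percolation with probability $[p]$. Its clusters are dominated by a subcritical branching process, so by Jensen's inequality every moment of $\chi_i$ is bounded uniformly in $L$. H\"older's inequality gives $[a_i\chi_i]\leq A^{1-\epsilon}[\chi_i^{1/\epsilon}]^\epsilon$, which is Eq.~(\ref{strong}). When $p\leq p_0$, counting paths gives directly $\chi_i\leq1+2dp_0/\{1-(2d-1)p_0\}$.

In this regime a torque plateau and $\Delta>0$ are equivalent. For the rotation model $\omega\leq4/D^2$, and in three dimensions $D^2\geq18$ is sufficient. For uniformly distributed rotations $\Phi_{ij}=\delta_{ij}$, and then $\Gamma(t)=\beta H^2A(t)$ exactly. Such anisotropies are much stronger than those of the canonical alloys, for which another argument is needed.

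\section{Algebraic relaxation}

We now assume only (I), so that the anisotropy may be arbitrarily weak or purely DM. The result is that for $t\geq1$
\begin{equation}
\beta H^2A(t)\geq c_d\,\Gamma(t)\left(\frac{\Gamma(t)}{\bar J+mHt}\right)^{d/2},
\label{converse}
\end{equation}
where $c_d>0$ depends only on the dimension. In view of Eq.~(\ref{parseval}), what has to be shown is that a slow mode cannot be confined to $k=0$. We treat in turn the static value $\Gamma(k,0)$ and the part which has relaxed by time $t$.

The static estimate is of the Bogoliubov-Mermin-Wagner type \cite{MW,AW}. Let $O(\theta)$ be the rotation about $y$. For real numbers $n_i$, turn the field at site $i$ through the angle $\theta n_i$. The second derivative of $[\ln Z]$ at $\theta=0$ is
\begin{equation}
\beta^2H^2\Big[\Big\|\sum_in_i\delta S_i^x\Big\|^2\Big]-\beta mH\sum_in_i^2 .
\label{second}
\end{equation}
Alternatively, rotate the spins so as to make the field uniform again. By (I) we may at the same time conjugate each $\Jm_{ij}$ by $O(\theta(n_i+n_j)/2)$. The couplings become $O(\theta n_{ij})\Jm_{ij}O(\theta n_{ij})$ with $n_{ij}=(n_j-n_i)/2$, and their second derivative has norm at most $(n_i-n_j)^2|\Jm_{ij}|$. The remaining contribution to the second derivative of $\ln Z$ is a variance. The expression (\ref{second}) is thus at least $-\beta\bar J\sum_{\langle ij\rangle}(n_i-n_j)^2$. Adding the cases $n_j=\cos k\cdot j$ and $n_j=\sin k\cdot j$ gives
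\begin{equation}
\Gamma(k,0)\geq mH-\bar Jk^2 .
\label{bog}
\end{equation}

For the relaxed part we use a heat bath version of the Helffer-Sj\"ostrand representation \cite{HS}. Related operator inequalities have been used for spectral gaps and for the dynamic exponent \cite{BCDP,MSW}. Consider lists $f=(f_i)$ with $Q_if_i=f_i$ and squared norm $\sum_i\|f_i\|^2$. Put $\nabla g=(Q_ig)$, so that $\nabla^*f=\sum_if_i$ and $\cG=\nabla^*\nabla$. Define the self-adjoint operator
\begin{equation}
(\cW f)_i=\sum_{j:\,|j-i|>1}Q_jf_i+\sum_{j:\,|j-i|\leq1}Q_if_j .
\end{equation}
The projections $Q_i$ and $Q_j$ commute when $|i-j|>1$, and this has two consequences. First, $\cW\nabla=\nabla\cG$. Second, for such a pair
\[
{\rm Re}\,(f_i,f_j)={\rm Re}\,(Q_jf_i,Q_if_j)\leq\tfrac12\big(\|Q_jf_i\|^2+\|Q_if_j\|^2\big),
\]
so that $(f,\cW f)\geq\|\sum_if_i\|^2\geq0$.

Let $v_j=Q_jS_j^x$, so that $(\nabla X_k)_j=e^{ik\cdot j}v_j$. Let $\cW_k$ be $\cW$ conjugated by these phases, and let $F(w)=(1-e^{-tw})/w$. Then
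\begin{equation}
\Gamma(k,0)-\Gamma(k,t)=\frac{\beta H^2}{N}\,[(v,F(\cW_k)v)] ,
\label{relaxed}
\end{equation}
and the left side is even in $k$. The only terms of $\cW$ which connect different sites are the $2d$ hopping operators $f_i\to Q_if_{i+e}$, each of norm at most one. In $\cW_k$ they acquire factors $e^{ik\cdot e}$. So $\cW_k$ differs from $\cW+V(k)$ by at most $k^2$ in norm, where $V(k)$ is self-adjoint and linear in $k$. This holds for every allowed wave vector, inside the first zone or not.

Suppose that $0<\kappa\equiv|k|\sqrt t\leq1/20$, and let $n$ be the integer part of $1/\kappa$. The positivity of $\cW_{nk}$ and $\cW_{-nk}$ gives
\[
\pm V(k)\leq(\cW+n^2k^2)/n\leq2\kappa\cP,\qquad\cP=\cW+1/t .
\]
The operators $Y_\pm=\cP^{-1/2}(\cW_{\pm k}-\cW)\cP^{-1/2}$ therefore satisfy $\|Y_\pm\|\leq3\kappa$ and $\|Y_++Y_-\|\leq2\kappa^2$.

For $w\geq0$ we have
\[
F(w)=\frac1{2\pi i}\int\frac{e^{zt}\,dz}{z(z+w)} ,
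\]
along the contour made up of the arc $|z|=1/t$, $|\arg z|\leq3\pi/4$ and the two rays $\arg z=\pm3\pi/4$, $|z|\geq1/t$. On this contour $|z+w|\geq(w+1/t)/3$, so $\Omega=\cP(z+\cW)^{-1}$ has norm at most $3$. The series
\[
(z+\cW_{\pm k})^{-1}=\cP^{-1/2}\sum_{r\geq0}(-\Omega Y_\pm)^r\,\Omega\,\cP^{-1/2}
\]
then converges. When the two signs are averaged, the terms with $r\geq1$ add up to an operator of norm $O(\kappa^2)$ between the factors $\cP^{-1/2}$. The integral $\int|e^{zt}\,dz/z|$ is a numerical constant. Hence
\[
\tfrac12\big(v,\{F(\cW_k)+F(\cW_{-k})\}v\big)\leq(v,F(\cW)v)+C\kappa^2(v,\cP^{-1}v),
\]
with $C$ a numerical constant. Finally $(v,\cP^{-1}v)=(X_0,\cG(\cG+1/t)^{-1}X_0)\leq\|X_0\|^2$. Combining this with Eqs.~(\ref{sumrules}), (\ref{bog}) and (\ref{relaxed}),
\begin{equation}
\Gamma(k,t)\geq\Gamma(t)-(\bar J+CmHt)\,k^2 .
\end{equation}
We take $C\geq400$. The inequality is then also true for $\kappa>1/20$, since its right side is negative there.

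Thus $\Gamma(k,t)\geq\Gamma(t)/2$ for $k^2\leq k_0^2=\Gamma(t)/\{2(\bar J+CmHt)\}$. For $t\geq1$ we have $k_0<1$, and this ball contains at least $(k_0L/2\pi\sqrt d)^d$ allowed wave vectors. Summing over them in Eq.~(\ref{parseval}) gives Eq.~(\ref{converse}).

Suppose now that (II) holds too, and that in the thermodynamic limit $\Gamma(t)=t^{-\alpha+o(1)}$ and $A(t)=t^{-x+o(1)}$. Equations (\ref{lower}) and (\ref{converse}) give
\begin{equation}
\alpha\leq x\leq\frac d2+\Big(1+\frac d2\Big)\alpha ,
\label{exponents}
\end{equation}
and under the conditions of Section V, $x=\alpha$. Whether or not the exponents exist, one function decays faster than every power of $t$ if and only if the other does.

\section{Finite turning angles}

So far we have dealt with linear response. At a fixed angle the long time behavior is different. If (I) holds and the couplings are bounded, then for every $\theta$, every $L$ and $t\geq2$
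\begin{equation}
|\Gamma_\theta(t)|\leq C\,(\ln t)^{-1/(2d)} ,
\label{finite}
\end{equation}
where $C$ depends only on $\beta$, $H$, $d$ and $\max|\Jm|$. The derivation combines the free energy method of Holley \cite{Holley} with isotropy.

Let $\rho_t$ be the density at time $t$ relative to the final Gibbs measure, and put $s(t)=[\langle\rho_t\ln\rho_t\rangle]/N$. As $[\ln Z]$ does not depend on the field direction, $s(0)=\beta mH(1-\cos\theta)$. We apply the Gibbs inequality $\langle\rho_tg\rangle\leq\langle\rho_t\ln\rho_t\rangle+\ln\langle e^g\rangle$ to $g=\lambda\beta H\sum_iS_i^x$. The factor $e^g$ changes the field to one of strength $H\sqrt{1+\lambda^2}$, so $[\ln\langle e^g\rangle]\leq N\beta H\lambda^2/2$. Optimizing over $\lambda$ gives
\begin{equation}
\Gamma_\theta(t)^2\leq2Hs(t)/\beta .
\label{entropy}
\end{equation}

It remains to bound $s(t)$. Every local field is at most $H_1=H+2d\max|\Jm|$. Choose an integer $\ell\geq2$, and let $\Sigma$ be the set of sites having a coordinate divisible by $\ell$ (take $\Sigma$ empty if $L\leq\ell$). Then $|\Sigma|\leq2dN/\ell$, and the other sites form mutually uncoupled boxes of at most $\ell^d$ spins. The relative entropy is the sum of that of the spins on $\Sigma$ and a conditional part.

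Relative to the uniform measure, the Gibbs density on $\Sigma$ is at least $e^{-2\beta H_1|\Sigma|}$. The density at time $t$ is at most $e^{2\beta H_1|\Sigma|}$, as one sees by fixing the update times and examining the spins in the order of their last updates. The first part of the entropy is therefore at most $4\beta H_1|\Sigma|$.

For the second part, write ${\rm Ent}_\Lambda$ for the thermal mean of $\rho_t\ln(\rho_t/E_\Lambda\rho_t)$, where $E_\Lambda$ is the conditional Gibbs average over the spins in $\Lambda$. For a product measure this entropy is at most the sum of the entropies over the factors. The conditional part is thus at most the sum of ${\rm Ent}_\Lambda$ over the boxes.

Within a box the ratio of the largest to the smallest Gibbs density is at most $e^{2\beta H_1\ell^d}$. A change of measure alters entropies by no more than the bounds on its density \cite{HolleyStroock}. Passing to the uniform product measure and back gives ${\rm Ent}_\Lambda\leq e^{2\beta H_1\ell^d}\sum_{i\in\Lambda}{\rm Ent}_i$. Lastly, by Jensen's inequality,
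\[
\sum_i{\rm Ent}_i\leq\sum_i(Q_i\rho_t,\ln\rho_t)=-\frac{d}{dt}\langle\rho_t\ln\rho_t\rangle .
\]
Altogether $s\leq8d\beta H_1/\ell-e^{2\beta H_1\ell^d}\,ds/dt$, and so
\[
s(t)\leq8d\beta H_1/\ell+s(0)\exp\big(-te^{-2\beta H_1\ell^d}\big).
\]
For large $t$ we take $\ell$ to be the integer part of $(\ln t/4\beta H_1)^{1/d}$. Equation (\ref{entropy}) then gives Eq.~(\ref{finite}). For the remaining times $|\Gamma_\theta|\leq H$ suffices.

A strictly permanent torque is thus impossible in these models at any non-zero temperature. When $\Delta>0$ and (II) holds, the linear law $\Gamma_\theta\approx\theta\,\Gamma(t)$ must fail at late enough times, however small the angle.

\section{Comparison with the in-field measurements}

The results are collected in Table I. The measurements \cite{P99,P02,CP} were made on field cooled samples, turned through about $5$ degrees, and the alloys have long range interactions. To apply the bounds to them one must assume that they are adequately described by the equilibrium linear response of a short range model. No aging of the torque was seen after field cooling \cite{P02}, which is encouraging but does not prove this assumption.

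\begin{table}[htbp]
\caption{Exact relations for the torque. Condition (I) is assumed in every row; $c$ and $C$ are independent of $L$ and $t$.}
\begin{ruledtabular}
\begin{tabular}{llc}
relation&further conditions&Eq.\\
\hline
$\Gamma(t)\geq c\,A(t)^{1+\epsilon}$&generic anisotropy of any strength&(\ref{lower})\\
$\Gamma(t)\leq C\,A(t)^{1-\epsilon}$&strong generic anisotropy&(\ref{strong})\\
$A(t)\geq c\,t^{-d/2}\,\Gamma(t)^{1+d/2}$&$t\geq1$&(\ref{converse})\\
$1/\Gamma_\infty\geq1/K+1/mH$&none&(\ref{FHbound})\\
$|\Gamma_\theta(t)|\leq C(\ln t)^{-1/(2d)}$&bounded couplings, $t\geq2$&(\ref{finite})\\
\end{tabular}
\end{ruledtabular}
\end{table}

With this proviso, the absence of a signal above the onset line is informative. By Eq.~(\ref{lower}) transverse freezing cannot be hidden from the torque by a cancellation between spins. The experimental onset criterion was a fixed small fraction of the low temperature anisotropy constant \cite{P02}. In the Gaussian model the analogous criterion $\Gamma(t)<fK$ implies $A(t)^{1+\epsilon}\leq C_\epsilon f/H^2$, because the factors of $D^2$ seen in Eq.~(\ref{Dsq}) cancel. The limit placed on freezing is then the same for all $0<D\leq1$. This supports reading the low onset fields of the more anisotropic materials as a real loss of transverse freezing.

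Below the onset line, an algebraic decay such as that of {\bf Ag}Mn requires an algebraic tail in the single spin autocorrelation, with $\alpha\leq x\leq3/2+5\alpha/2$ in three dimensions. If it continues to long times it excludes both exponential relaxation and the faster than algebraic Griffiths tails expected in a paramagnet \cite{RSP}. It does not by itself imply $\Delta>0$.

None of the bounds involves the chirality. They apply in the same way whether the freezing is driven by chiral or by spin degrees of freedom, and so they provide no means of distinguishing between the two.

\section{Conclusion}

The use of torque as a probe of in-field spin glass order has rested on rigid spin arguments and on mean field theory. For short range Heisenberg models it can now be based on exact inequalities, valid in three dimensions and at all non-zero temperatures and fields.

First, with generic anisotropy of any strength the torque is bounded below by the transverse autocorrelation, so that transverse RSB forces a linear response plateau. Secondly, with strong anisotropy the two quantities have the same decay exponent and their plateaus vanish together. For all anisotropies, an algebraic torque tail implies an algebraic autocorrelation tail. Thirdly, the rigid spin formula bounds the plateau from above, and with bounded couplings no torque survives indefinitely at a finite angle.

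Several questions remain open. We have not shown that $\Delta>0$ anywhere in three dimensions, and the results do not decide for or against the chiral scenario. At weak anisotropy a torque plateau has been shown to imply $A(t)\geq ct^{-d/2}$, but not $\Delta>0$. The lower bound on the torque needs a symmetric component of the anisotropy alongside the DM term, although this component can be arbitrarily small.

\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A {\bf 11}, 983 (1978).
\bibitem{GT} M. Gabay and G. Toulouse, Phys. Rev. Lett. {\bf 47}, 201 (1981).
\bibitem{Parisi} G. Parisi, Phys. Rev. Lett. {\bf 50}, 1946 (1983).
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. B {\bf 38}, 373 and 386 (1988).
\bibitem{FL} A. Fert and P. M. Levy, Phys. Rev. Lett. {\bf 44}, 1538 (1980).
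\bibitem{FertHippert} A. Fert and F. Hippert, Phys. Rev. Lett. {\bf 49}, 1508 (1982).
\bibitem{P99} D. Petit, L. Fruchter and I. A. Campbell, Phys. Rev. Lett. {\bf 83}, 5130 (1999).
\bibitem{P02} D. Petit, L. Fruchter and I. A. Campbell, Phys. Rev. Lett. {\bf 88}, 207206 (2002).
\bibitem{CP} I. A. Campbell and D. C. M. C. Petit, J. Phys. Soc. Jpn. {\bf 79}, 011006 (2010); arXiv:0907.5333.
\bibitem{K92} H. Kawamura, Phys. Rev. Lett. {\bf 68}, 3785 (1992).
\bibitem{K10} H. Kawamura, J. Phys. Soc. Jpn. {\bf 79}, 011007 (2010).
\bibitem{Ogawa} T. Ogawa, K. Uematsu and H. Kawamura, Phys. Rev. B {\bf 101}, 014434 (2020).
\bibitem{Fernandez} L. A. Fern\'andez {\it et al.}, Phys. Rev. B {\bf 80}, 024422 (2009).
\bibitem{Baity} M. Baity-Jesi, L. A. Fern\'andez, V. Mart\'in-Mayor and J. M. Sanz, Phys. Rev. B {\bf 89}, 014202 (2014).
\bibitem{IK} D. Imagawa and H. Kawamura, Phys. Rev. B {\bf 70}, 144412 (2004).
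\bibitem{Shirakura} T. Shirakura, D. Ninomiya, Y. Iyama and F. Matsubara, arXiv:0706.3493.
\bibitem{Fischer} K. H. Fischer, Phys. Rev. Lett. {\bf 34}, 1438 (1975).
\bibitem{Henley} C. L. Henley, H. Sompolinsky and B. I. Halperin, Phys. Rev. B {\bf 25}, 5849 (1982).
\bibitem{SKZ} H. Sompolinsky, G. Kotliar and A. Zippelius, Phys. Rev. Lett. {\bf 52}, 392 (1984).
\bibitem{KS} G. Kotliar and H. Sompolinsky, Phys. Rev. Lett. {\bf 53}, 1751 (1984).
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. {\bf 66}, 1169 (1981); Y. Ozeki and H. Nishimori, J. Phys. A {\bf 26}, 3399 (1993).
\bibitem{Ozeki} Y. Ozeki, arXiv:cond-mat/0302065.
\bibitem{N26} H. Nishimori, arXiv:2611.16765, and references therein.
\bibitem{Kaplan} T. A. Kaplan, Z. Phys. B {\bf 49}, 313 (1983).
\bibitem{SEA} L. Shekhtman, O. Entin-Wohlman and A. Aharony, Phys. Rev. Lett. {\bf 69}, 836 (1992).
\bibitem{Sompolinsky} H. Sompolinsky, Phys. Rev. Lett. {\bf 47}, 935 (1981).
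\bibitem{Ginibre} J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{ES} R. G. Edwards and A. D. Sokal, Phys. Rev. D {\bf 38}, 2009 (1988).
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133 (1966).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. {\bf 232}, 222 (2006).
\bibitem{MSW} R. Masaoka, T. Soejima and H. Watanabe, arXiv:2502.09908.
\bibitem{Holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).
\bibitem{HolleyStroock} R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159 (1987).
\bibitem{RSP} M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. {\bf 54}, 1321 (1985); A. J. Bray, Phys. Rev. Lett. {\bf 60}, 720 (1988).
\end{thebibliography}

\end{document}
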